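\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\p}{\partial}
\newcommand{\negl}{\mathrm{negl}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Prandtl layers with unbounded velocity in the inviscid limit}
\author{Claude}
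\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}

The Prandtl equation has a maximum principle, so boundary layer theory predicts that the velocity stays bounded as the viscosity $\nu$ goes to $0$. Grenier and Nguyen showed that the error in Prandtl's Ansatz can reach a positive constant in $L^\infty$. We prove that in two dimensions this error, and with it the velocity, can tend to infinity. In a first example the initial layer is bounded, and the force is arbitrarily small, in a prescribed $C^k$ norm in the Prandtl variables. The layer separates from the wall, and a Kelvin--Helmholtz instability acting on many scales at once then concentrates the velocity. In a second example the layer is a smooth monotone shear flow which converges slowly at infinity, and the force is smaller than every power of $\nu$. In both cases no expansion with bounded profiles can hold in $L^\infty$, whatever its finite number of sublayers.

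\section{Introduction}

We study the incompressible Navier--Stokes equations
\begin{equation}\label{NS}
\p_t u^\nu+(u^\nu\cdot\nabla)u^\nu-\nu\Delta u^\nu+\nabla p^\nu=f^\nu,\qquad \nabla\cdot u^\nu=0,\qquad u^\nu|_{y=0}=0,
\end{equation}
for $x\in\TT=\RR/2\pi\mathbb Z$, $y>0$ and small viscosity $\nu$. When the outer Euler flow is the uniform stream $(1,0)$ and the force is $(F(t,x,y/\sqrt\nu),0)$, Prandtl's Ansatz reads
\begin{equation}\label{Ansatz}
u^\nu(t,x,y)=\big(u(t,x,y/\sqrt\nu),0\big)+o(1)_{L^\infty},
\end{equation}
where $u(t,x,Y)$ solves
\begin{equation}\label{Prandtl}
\p_tu+u\p_xu+v\p_Yu=\p_Y^2u+F,\qquad \p_xu+\p_Yv=0,
\end{equation}
with $u=v=0$ at $Y=0$ and $u\to1$ as $Y\to\infty$.

Expansions of this kind are valid for a short time for analytic data \cite{SC}, for vorticity supported away from the wall \cite{Mae}, and for Gevrey perturbations of concave shear layers \cite{GMM}. In Sobolev spaces, \eqref{Prandtl} is linearly ill-posed \cite{GD} and the expansion is unstable. Grenier \cite{G} obtained a remainder of size about $\nu^{1/4}$. Grenier and Nguyen \cite{GN} then disproved the Ansatz: for a suitable shear layer, perturbations of size $\nu^N$ of the datum and of the force produce a remainder larger than a constant $\sigma_0>0$. Smaller instabilities occur for profiles which are stable for the Euler equations \cite{BG}.

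These instabilities are constructed as perturbations of small amplitude. They leave open a more basic prediction of the theory. By the maximum principle, a classical solution of \eqref{Prandtl} satisfies
$$
\|u(t)\|_{L^\infty}\le \|u(0)\|_{L^\infty}+\int_0^t\|F\|_{L^\infty}
$$
for as long as it exists. Even if \eqref{Ansatz} is false, one may therefore expect $u^\nu$ to be bounded uniformly in $\nu$. Any attempt to repair the Ansatz by adding finitely many thinner sublayers, such as those of \cite{GN}, needs this. Uniform bounds on the velocity also appear as hypotheses in conditional theorems on the inviscid limit \cite{CEIV}.

In this paper we show that no such bound holds. As far as we know, these are the first examples of two dimensional Prandtl layers whose velocity is unbounded in the inviscid limit.

\subsection{Main results}

For a function of the Prandtl variables, let
$$
\|F\|_k=\sum_{|\beta|\le k}\sup_{x,Y}\,(1+Y)^k|\p_{x,Y}^\beta F(x,Y)|.
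$$

\begin{theorem}\label{thm1}
Let $k\ge1$ and $\sigma>0$. There are a time $T\in(0,1)$ and a profile $U\in C^{k+1}(\TT\times\RR_+)$, with $|U|\le2$, $U=0$ near $Y=0$ and $U=1$ for large $Y$, such that the following holds. For all small $\nu$ there is a solution $u^\nu$ of \eqref{NS}, smooth in space, on an interval $[0,T^\nu]$ with $T^\nu\to T$, such that:
\begin{itemize}
\item[(i)] $u^\nu(0)=(U(x,y/\sqrt\nu),0)+o(1)_{L^\infty}$, and the initial vorticity is $-\nu^{-1/2}W^\nu(x,y/\sqrt\nu)$, where $W^\nu$ is supported in a fixed compact set and $W^\nu\to\p_YU$ in $C^k$;
\item[(ii)] $f^\nu=(F^\nu(t,x,y/\sqrt\nu),0)+g^\nu$, with
$$
\int_0^{T^\nu}\|F^\nu(t)\|_k\,dt\le\sigma,\qquad \|g^\nu\|_{L^\infty([0,T^\nu],H^k)}\le\nu^k;
$$
\item[(iii)] $\sup_{t\le T^\nu}\|u^\nu(t)-(1,0)\|_{L^2}\to0$, but
$$
\lim_{\nu\to0}\|u^\nu(T^\nu)\|_{L^\infty}=+\infty .
$$
\end{itemize}
\end{theorem}

The second result concerns shear layers and negligible forces, as in \cite[Theorem 1.1]{GN}. Without force, the solution with datum $(U(y/\sqrt\nu),0)$ solves the heat equation and is bounded by $\sup|U|$.

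\begin{theorem}\label{thm2}
There is a smooth nondecreasing profile $U(Y)$, with all derivatives bounded, $U=0$ near $0$ and $U(+\infty)=1$, with the following property. There are $\nu_l\to0$ and smooth solutions $u^{\nu_l}$ of \eqref{NS} on $[0,T_l]$ such that
$$
u^{\nu_l}(0)=\big(U(y/\sqrt{\nu_l}),0\big),\qquad \|f^{\nu_l}\|_{L^\infty([0,T_l],H^l)}\le\nu_l^{\,l},\qquad T_l\le\nu_l^{1/2-1/l},
$$
but
$$
\|u^{\nu_l}(T_l)\|_{L^\infty}\ge l .
$$
\end{theorem}

For this layer, the constant $\sigma_0$ of \cite{GN} is thus replaced by $+\infty$.

Let us state what is not proved. Both theorems use a force. In Theorem \ref{thm1}, $F^\nu$ is as small as we like, but we do not show that it tends to $0$ in the Prandtl variables. It is a force of the type which keeps the layer stationary in \cite{GN}. In Theorem \ref{thm2} the profile converges very slowly at infinity, whereas the profiles of \cite{GN} converge exponentially. We do not decide whether the velocity can be unbounded when the datum and the force are smooth and independent of $\nu$. The large velocities are obtained only for a short time. Finally, our examples do not contradict convergence in the energy norm, which is Kato's problem \cite{K}.

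\subsection*{Notations}

We set $\eps=\sqrt\nu$, $Y=y/\eps$ and $\langle s\rangle=1+|s|$. The construction uses a second large parameter $R$, and we put $S=(\log R)^2$. The two parameters are independent until the end, where we take $\eps=R^{-p}$ with $p$ large.

A family of smooth functions is \emph{tame} if each derivative is bounded by a power of $R$, uniformly in $\eps\in(0,1]$. We write $\cO(\eps^j)$ for $\eps^j$ times a tame family. A family is \emph{negligible}, and is written $\negl$, if each derivative is $O(R^{-n})$ for every $n$. By interpolation, a tame family is negligible as soon as its supremum is $O(R^{-n})$ for every $n$.

\section{General strategy}\label{sec-strategy}

We write $u^\nu=(\p_Y\psi,-\eps\p_x\psi)$ and set
\begin{equation}\label{defN}
\Delta_\eps=\p_Y^2+\eps^2\p_x^2,\qquad w=\Delta_\eps\psi,\qquad N(\psi)=\p_tw+\psi_Yw_x-\psi_xw_Y-\Delta_\eps w .
\end{equation}
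The vorticity is $-w/\eps$. Suppose that $\psi=\psi_Y=0$ on the wall, and that the velocity solves the unforced equations for large $Y$. Then it solves \eqref{NS} with
\begin{equation}\label{force}
f^\nu=\Big(-\int_Y^\infty N(\psi)\,dY',\,0\Big).
\end{equation}
Indeed, the difference between the two sides of the momentum equation is curl free, and it is a periodic gradient for large $Y$. It is therefore a periodic gradient everywhere.

The large velocity comes from a vortex sheet. In the unstable Kelvin--Helmholtz modes of a flat sheet, the velocity of the sheet is the Hilbert transform of its slope. If the slope develops a jump of size $\kappa$ at time $s=0$, the velocity behaves like $\kappa\log(1/|s|)$. The nonlinear corrections are of size $\kappa^2\log(1/|s|)$. We stop at $|s|=e^{-M/\kappa}$ and take $\kappa$ very small. The velocity is then of order $M$, while the sheet is still almost flat.

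We solve the stable part of the equation forward in time and the unstable part backward, as Duchon and Robert \cite{DR} and Caflisch and Orellana \cite{CO} do. Their norms make the velocity small, so we need different ones. The failure of singular integrals to be bounded on $L^\infty$ was used to produce norm inflation by Elgindi and Masmoudi \cite{EM}.

A boundary layer behaves like a free sheet if its thickness is much smaller than its distance to the wall and to any other vorticity. We now make this precise. The following objects depend on $R$: a length $\lambda\in[1,R]$; a ratio $\delta=R^{-\varrho}$, with $\varrho>0$ fixed; an open interval $I\subset\TT$, or $I=\TT$; a tame function $\chi:I\to[0,1]$, with compact support, which takes the value $1$; and a tame height $H(x)$ such that
$$
\Sigma=\{x\in I,\ |Y-H(x)|\le\lambda/\delta\}\subset\{Y\ge1\}.
$$
Starting from a time $t_*$, we use the fast time $s$ defined by
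$$
t=t_*+\eps\lambda(s+S),\qquad -S\le s\le0 .
$$
Consider a formal series $\sum\eps^j\psi_j(s,x,Y)$, where $\psi_j$ is independent of $\eps$, tame on $[-S,0]\times\Sigma$, and polynomial in $s$ of degree at most $j$. Let $\sum\eps^jw_j$ be its image under $\Delta_\eps$. We call the series a \emph{detached layer} if it formally solves $N=0$ and if, in $\Sigma$:
\begin{itemize}
\item[(D1)] every $w_j$ is supported in $\{1/4\le(Y-H)/(\delta\lambda)\le3/4\}$;
\item[(D2)] $|\p_Y\psi_0|\le C$ and $\mu(x):=\frac12\int w_0\,dY\ge\mu_0>0$, with constants independent of $R$, and the negative part of $w_0$ satisfies $\sup_x\int (w_0)_-\,dY\to0$ as $R\to\infty$.
\end{itemize}

\begin{proposition}\label{main}
Consider a detached layer, and let $M,K\ge1$. Let $\psi^b=\sum_{j\le K}\eps^j\psi_j+\cO(\eps^{K+1})$ on $[-S,0]\times\Sigma$. For large $R$ there is a tame function $\varphi(s,x,\theta,Y)$, periodic in $\theta$, compactly supported inside $\Sigma$ and vanishing near $s=-S$, with the following properties. After the substitution $\theta=x/(\eps\lambda)$,
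\begin{equation}\label{resid}
N(\psi^b+\varphi)-N(\psi^b)=r(s,x,Y)+r'(s,x,\theta,Y),
\end{equation}
where $r$ and $r'$ are supported in $\Sigma$, $r$ is tame, and $r'=\cO(\eps^K)+\eps^{-1}\negl$. Moreover
\begin{equation}\label{large}
\sup_\Sigma|\eps\p_x(\psi^b+\varphi)|\ge M-\eps R^C\qquad\hbox{at } s=0 .
\end{equation}
If $I=\TT$ and the layer and $\psi^b$ do not depend on $x$, one can take $r=0$.
\end{proposition}

When $I=\TT$, it is understood that $1/(\eps\lambda)$ is an integer.

Section \ref{sec-sheet} constructs the sheet. Section \ref{sec-thin} replaces it by a layer of thickness $\delta$ and inverts the linearized Euler equations around this layer. Section \ref{sec-inst} adds the viscosity and the slow variations, and proves Proposition \ref{main}. In Section \ref{sec-sep} we produce a detached layer by unsteady separation, which gives Theorem \ref{thm1}. Theorem \ref{thm2} is proved in Section \ref{sec-shear}.

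\section{Vortex sheets}\label{sec-sheet}

\subsection{The Birkhoff--Rott equation}

We identify points and vectors of the plane with complex numbers. For a curve $Z(\xi)$ such that $Z-\xi$ is periodic, and for a periodic density $\Gamma$, let
$$
\cB(Z,\Gamma)(\xi)=\frac{i}{2\pi}\,\mathrm{p.v.}\!\int_\RR\frac{\Gamma(\xi')\,d\xi'}{Z(\xi)-Z(\xi')} .
$$
The Birkhoff--Rott equation is
\begin{equation}\label{BR}
\p_sZ=\overline{\cB(Z,2)} .
\end{equation}
Let $Z=\xi+\zeta$, $f=\zeta_\xi$, $\Lambda=|\p_\xi|$, and $f_h(\xi)=\int_0^1f(\xi-\rho h)\,d\rho$. Since $Z(\xi)-Z(\xi-h)=h(1+f_h)$, we have
\begin{equation}\label{defQ}
\cB(Z,2)=-i\Lambda\zeta+Q(f),\qquad Q(f)=\frac i\pi\,\mathrm{p.v.}\!\int_\RR\frac{f_h^2}{1+f_h}\,\frac{dh}h .
\end{equation}
Hence $f$, which has mean zero, solves
\begin{equation}\label{eqf}
\p_sf=i\Lambda\bar f+\p_\xi\overline{Q(f)} .
\end{equation}

\subsection{Estimates}

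Let $[f]$ be the H\"older seminorm of exponent $1/2$. For $s<0$ put
$$
[f]_s=\sum_{i=0}^2|s|^{i+1/2}[\p_\xi^if].
$$
By interpolation,
\begin{equation}\label{interp}
|s|\,\|f_\xi\|_\infty+s^2\|f_{\xi\xi}\|_\infty\le C[f]_s .
\end{equation}

\begin{lemma}\label{lemQ}
If $\|f\|_\infty\le1/2$ and $[f]_s\le1$, then
$$
[Q(f)]_s\le C(\|f\|_\infty+[f]_s)[f]_s,\qquad
[DQ(f)g]_s\le C(\|f\|_\infty+[f]_s)[g]_s+C[f]_s\|g\|_\infty .
$$
\end{lemma}

\begin{proof}
Let $G(\xi,h)=\phi(f^1_h(\xi),\dots,f^n_h(\xi))$, where $\phi$ is smooth and the $f^j$ are periodic. Let $G_*=\sum_j\sup|\p_j\phi|\,[f^j]$, with the supremum taken on the product of the discs of radii $\|f^j\|_\infty$. As $\p_\xi f_h=(f(\xi)-f(\xi-h))/h$,
$$
|G(\xi,h)-G(\xi,0)|\le G_*|h|^{1/2},\qquad|\p_\xi G(\xi,h)|\le G_*|h|^{-1/2}.
$$
To compare $\mathrm{p.v.}\int G\,dh/h$ at two points at distance $d$, use the first bound for $|h|<d$ and the second for $|h|>d$. This gives $[\mathrm{p.v.}\int G\,dh/h]\le CG_*$.

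Since $\p_\xi$ commutes with $f\mapsto f_h$, the functions $Q(f)$, $DQ(f)g$ and their $\xi$ derivatives are of this form. The lemma follows from the Leibniz rule, from \eqref{interp}, and from the fact that the derivative of $f^2/(1+f)$ is $O(f)$.
\end{proof}

The same argument applies to all differentials of $Q$, and shows that $Q$ is smooth on these H\"older spaces.

Fix $0<\tau<1$, $0<\alpha\le1/4$ and $0\le\gamma\le1/2$. Let $\Delta_j$, $j\ge0$, be the dyadic blocks on nonzero frequencies. For functions defined on $s\le-\tau$, with $g$ of mean zero, set
$$
\|G\|'_\gamma=\sup_s e^{-\gamma s}|s|^\alpha[G(s)]_s,\qquad
\|g\|_\gamma=\|g\|'_\gamma+\alpha\sup_s e^{-\gamma s}|s|^\alpha\sum_j\|\Delta_jg(s)\|_\infty .
$$
Given $G$, write $e^{-i\pi/4}\p_\xi G=G_1+iG_2$ with $G_1,G_2$ real, and define
$$
\mathsf TG(s)=e^{i\pi/4}\Big(-\int_s^{-\tau}e^{(s-s')\Lambda}G_1(s')\,ds'+i\int_{-\infty}^se^{(s'-s)\Lambda}G_2(s')\,ds'\Big).
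$$
Then $g=\mathsf TG$ solves $\p_sg=i\Lambda\bar g+\p_\xi G$.

\begin{lemma}\label{lemT}
We have $\|\mathsf TG\|_\gamma\le C\|G\|'_\gamma$, with $C$ independent of $\tau$, $\alpha$ and $\gamma$.
\end{lemma}

\begin{proof}
The seminorm $[G]_s$ is equivalent to $\sup_j(2^j|s|)^{1/2}(1+2^j|s|)^2\|\Delta_jG\|_\infty$. On the $j$th block, the $L^\infty$ operator norm of $e^{-t\Lambda}$ is at most $C\min(e^{-t},e^{-2c2^jt})\le Ce^{-t/2-c2^jt}$. We also have $1+2^j|s|\le(1+2^j|s'|)(1+2^j|s-s'|)$. Therefore
$$
\begin{aligned}
(1+2^j|s|)^2\|\Delta_j\mathsf TG(s)\|_\infty&\le C\|G\|'_\gamma\,e^{\gamma s}\,2^{j/2}\int_{-\infty}^0e^{-c2^j|s-s'|/2}|s'|^{-1/2-\alpha}\,ds'\\
&\le C\|G\|'_\gamma\,e^{\gamma s}\,2^{-j/2}(|s|+2^{-j})^{-1/2-\alpha}.
\end{aligned}
$$
This bounds $\|\mathsf TG\|'_\gamma$. The sum over $j$ of $2^{-j/2}(|s|+2^{-j})^{-1/2-\alpha}$ is at most $C|s|^{-\alpha}/\alpha$, which bounds the other part of the norm.
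\end{proof}

\subsection{An almost flat sheet with large velocity}

Let $\cE_\gamma$ be the Fr\'echet space of functions on $(-\infty,0]\times\TT$ whose $\xi$ derivatives of all orders are continuous and $O(e^{\gamma's})$ for every $\gamma'<\gamma$. We write $b=|Z_\xi|^{-2}$. Part (d) below will describe the flow inside the sheet.

\begin{proposition}\label{sheet}
For every $M$ there are smooth solutions $Z^\chi$ of \eqref{BR} on $s\le0$, indexed by $\chi\in[0,1]$, and a number $d\in(0,1)$, with the following properties.
\begin{itemize}
\item[(a)] The map $\chi\mapsto Z^\chi-\xi$ is smooth with values in $\cE_{1/2}$ and vanishes at $\chi=0$. Moreover $|Z^\chi_\xi-1|\le1/4$.
\item[(b)] For $\chi=1$, we have $\Im\p_sZ^\chi(0,0)\ge M$.
\item[(c)] For $0<\gamma\le1/2$, the linearization of \eqref{BR} at $Z^\chi$ has a continuous right inverse on $\cE_\gamma$, which is smooth in $\chi$.
\item[(d)] For $|U|\le1+d$, the equation
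\begin{equation}\label{burgers}
\p_sV+\tfrac12\p_\xi\big(b(V^2-1)\big)=0
\end{equation}
has a solution $V(s,\xi;U)$ such that $V-U\in\cE_{1/2}$, smoothly in $(\chi,U)$. The derivative $\p_UV$ is bounded below by a positive constant, and $V=\pm1$ when $U=\pm1$.
\end{itemize}
\end{proposition}

\begin{proof}
We work on $s\le-\tau$ and translate time at the end. Let $A$ be a large absolute constant, let $\kappa$ be small depending on $M$, and put
$$
M'=2M+2,\qquad \alpha=A\kappa,\qquad \tau=e^{-M'/\kappa}.
$$
Then $|s|^{-\alpha}\le e^{AM'}$, a bound which does not depend on $\kappa$. The function
$$
\zeta^0=\kappa e^{i\pi/4}\sum_{n\ge1}n^{-2}e^{ns}\cos n\xi
$$
solves $\p_s\zeta^0=i\Lambda\bar\zeta^0$. Its derivative is $f^0=\kappa e^{i\pi/4}\arg(1-e^{s+i\xi})$. This formula, and termwise estimates for the seminorms, give
$$
\|f^0(s)\|_\infty+[f^0(s)]_s\le C\kappa e^{3s/4}.
$$

We look for $f=\chi f^0+g$ with $g=\mathsf T\,\overline{Q(\chi f^0+g)}$. By Lemmas \ref{lemQ} and \ref{lemT}, $\|\mathsf T\overline{Q(\chi f^0)}\|_{1/2}\le C_1\kappa^2$. On the ball $\|g\|_{1/2}\le2C_1\kappa^2$ we have, for small $\kappa$,
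\begin{equation}\label{small}
\|f\|_\infty\le C_M\kappa,\qquad[f]_s\le C\kappa,
\end{equation}
where $C$ is absolute. Consequently, for every $\gamma\in[0,1/2]$,
\begin{equation}\label{contract}
\|\mathsf T\,\overline{DQ(f)g'}\|_\gamma\le C\big(C_M\kappa+\kappa/\alpha\big)\|g'\|_\gamma\le\tfrac12\|g'\|_\gamma,
\end{equation}
if we first choose $A$ and then $\kappa$. There is thus a unique fixed point in the ball. It solves \eqref{eqf}, and $Z$ is recovered by integrating \eqref{BR} from $s=-\infty$.

The fixed point depends smoothly on $\chi f^0$. Since $s\le-\tau$, the map $(\chi,\xi_0)\mapsto\chi f^0(s,\xi+\xi_0)$ is smooth in our norms. The problem is translation invariant, so $g$ is smooth in $(\chi,\xi)$. Smoothness in $s$ follows from the equation. This proves (a).

For (c), given a source $G$, solve $g'=\mathsf T(\overline{DQ(f)g'}+G)$ by \eqref{contract}, with any exponent $\gamma'<\gamma$. Translations again give smoothness, and an integration in $s$ gives a solution $\zeta'$ with $\zeta'_\xi=g'$.

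For (b) we evaluate $\p_sZ=i\Lambda\bar\zeta+\overline{Q(f)}$ at $(s,\xi)=(-\tau,0)$. The contribution of $\zeta^0$ is $-\kappa e^{i\pi/4}\log(1-e^{-\tau})$, whose imaginary part is at least $M'/\sqrt2$. The contribution of $g$ is a Hilbert transform, and is bounded by $C\sum_j\|\Delta_jg\|_\infty\le C_M\kappa$. Splitting the integral in \eqref{defQ} at $|h|=\tau$ and $|h|=1$, and using $|f_h|\le C\|f\|_\infty/|h|$, we get
$$
|Q(f)|\le C\|f\|_\infty[f]_{-\tau}+C\|f\|_\infty^2\big(1+\log\tau^{-1}\big)\le C_M\kappa .
$$
This proves (b).

We turn to (d). Since $b-1$ decays exponentially, the method of characteristics gives a solution near $s=-\infty$ with the stated decay and smoothness. It continues as long as $V$ and $V_\xi$ remain bounded. Along the characteristics $\dot\xi=bV$,
$$
\frac d{ds}(V^2-1)=-b_\xi V(V^2-1),\qquad
\frac d{ds}V_\xi=-bV_\xi^2-2b_\xi VV_\xi-\tfrac12b_{\xi\xi}(V^2-1).
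$$
As $\|b_\xi\|_\infty$ is integrable on $s\le-\tau$, the first equation gives $|V|\le2$ if $d$ is small. By \eqref{interp} and \eqref{small}, $|b_\xi|\le C\kappa/|s|$ and $|b_{\xi\xi}|\le C\kappa/s^2$, and $b\le2$. At a first time where $|V_\xi|=1/(4|s|)$, we would therefore have
$$
\Big|\frac d{ds}V_\xi\Big|\le\frac{1/8+C\kappa}{s^2}<\frac d{ds}\frac1{4|s|},
$$
which is impossible. Hence the solution exists up to $s=-\tau$. Finally, $m=\p_UV$ solves $\p_sm+\p_\xi(bVm)=0$ and tends to $1$ as $s\to-\infty$, so it is bounded below.
\end{proof}

\section{Thin vortex layers}\label{sec-thin}

The approximation of a sheet by a thin layer goes back to Moore \cite{Mo}, and was justified for analytic data and short times in \cite{BP,CLS}. Here we only need approximate solutions. However, we need them to all orders, on $s\le0$, and with bounds which allow the profile to depend on $R$.

We work on the cylinder $(\theta,z)\in\TT\times\RR$, with $x\in I$ as a parameter. The Euler equations are
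\begin{equation}\label{Euler}
\p_s\Omega+\mathsf K\Omega\cdot\nabla\Omega=0,\qquad\mathsf K=(\p_z,-\p_\theta)\Delta^{-1}.
\end{equation}
Here $\Delta^{-1}$ is the convolution in $z$ with $-e^{-|nz|}/(2|n|)$ on the Fourier mode $n\ne0$, and with $|z|/2$ on the mean. Let $\varpi(x,a)$ be a tame profile such that
\begin{equation}\label{profile}
\operatorname{supp}\varpi\subset\{1/4\le a\le3/4\},\qquad\int\varpi\,da=2,\qquad\int\varpi_-\,da\le d .
\end{equation}
Then $\|\varpi\|_{L^1_a}\le4$, and $U(a)=-1+\int_0^a\varpi$ satisfies $|U|\le1+d$.

\subsection{Equations for the level curves}

The unknown is $W=(Z(s,\xi),m(s,\xi,a))$, where $0\le a\le1$. It defines a vorticity $\Omega[W]$ by
$$
\Phi(s,\xi,a)=Z+i\delta h,\qquad h=\frac1{\Re Z_\xi}\int_0^am\,da',\qquad\Omega[W]\circ\Phi=\frac{\varpi(a)}\delta,
$$
and by $\Omega[W]=0$ outside the range of $\Phi$. The Jacobian of $\Phi$ is $\delta m$. Given a divergence free field $u$, write $u(a)=u\circ\Phi$ and set
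$$
\Gamma=\int_0^1\varpi m\,da,\qquad v=\frac{\Re(u(a)-u(0))}{\Re Z_\xi}-\frac{\Gamma b}2,
$$
\begin{equation}\label{defE}
E_1=\p_sZ-u(0)-\tfrac12\Gamma bZ_\xi,\qquad E_2=\p_sm+\p_\xi(mv).
\end{equation}
In the coordinates $(s,\xi,a)$, the operator $\p_s+u\cdot\nabla$ becomes $\p_s+v^\xi\p_\xi+v^a\p_a$, where $u(a)-\Phi_s=v^\xi\Phi_\xi+v^a\Phi_a$. We take the real part of this relation, and its cross product with $Z_\xi$ at $a=0$. We also use incompressibility, which reads $\p_sm+\p_\xi(mv^\xi)+\p_a(mv^a)=0$. This gives
\begin{equation}\label{kin}
v^\xi=v-\frac{\Re E_1}{\Re Z_\xi},\qquad
mv^a=-\frac{\Im(\bar Z_\xi E_1)}\delta-\int_0^a\Big(E_2-\p_\xi\frac{m\Re E_1}{\Re Z_\xi}\Big)da' .
\end{equation}
Moreover
\begin{equation}\label{kin2}
\big((\p_s+u\cdot\nabla)\Omega[W]\big)\circ\Phi=v^a\p_a\varpi/\delta .
\end{equation}
To solve \eqref{Euler} it is therefore enough to solve $E=0$ with $u=\mathsf K\Omega[W]$. We write this system as $\p_sW=\cF_\delta(W)$. The flat layer $W^\flat=(\xi,1)$ solves it for every $\delta$.

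The velocity $u=\mathsf K\Omega[W]$ is a superposition of Cauchy integrals:
$$
\overline{u(a)}(\xi)=\frac i{2\pi}\int_0^1\varpi(a')\int_\RR\frac{m(\xi',a')\,d\xi'}{\Phi(\xi,a)-\Phi(\xi',a')}\,da' .
$$
The point $\Phi(\xi,a)=\Phi(\xi,a')+i\delta(h(a)-h(a'))$ lies above the curve of label $a'$ if $a'<a$, and below it if $a'>a$. On each side of a smooth graph, the Cauchy integral is smooth up to the graph, and it depends smoothly on the graph and on the density. Indeed, an integration by parts in $\xi'$ turns each of its derivatives into Cauchy integrals of smooth densities.

It follows that, at fixed $s$, $\cF_\delta(W)$ is a smooth function of $(\delta,W)$ up to $\delta=0$, in the topology of $L^\infty_a(C^\infty_\xi)$. The bounds depend on $\varpi$ only through $\|\varpi\|_{L^1}$. At $\delta=0$, the Plemelj formula gives
\begin{equation}\label{plemelj}
u(a)=\overline{\cB(Z,\Gamma)}+bVZ_\xi,\qquad V:=\int_0^a\varpi m\,da'-\frac\Gamma2 .
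\end{equation}
Hence $v=bV$, and the limiting system is
\begin{equation}\label{limit}
\p_sZ=\overline{\cB(Z,\Gamma)},\qquad\p_sm+\p_\xi(bVm)=0 .
\end{equation}
Proposition \ref{sheet} provides the solution
$$
W^0=\big(Z^{\chi(x)},\ \p_UV(s,\xi;U(a))\big).
$$
Indeed, for this choice $\Gamma=2$, and the function $V$ of \eqref{plemelj} is $V(s,\xi;U(a))$.

\subsection{Solution to all orders}

From now on the seminorms of $\cE_\gamma$ include a supremum over $a$.

\begin{lemma}\label{leminv}
For $0<\gamma\le1/2$, the operator $\p_s-D\cF_0(W^0)$ has a continuous right inverse on $\cE_\gamma$, with bounds independent of $R$.
\end{lemma}

\begin{proof}
Let $(G_1,G_2)$ be the source, and denote variations by primes. First define $\Gamma'$ by $\p_s\Gamma'=\int_0^1\varpi G_2\,da$. The linearization of the first equation in \eqref{limit} then gives $Z'$, by Proposition \ref{sheet}(c), and hence $b'$. Next solve, in this order,
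$$
\p_s\Big(V'+\frac{\Gamma'}2\Big)+\p_\xi\Big(bVV'-\frac{b\Gamma'}2+\frac{b'(V^2-1)}2\Big)=\int_0^a\varpi G_2\,da',
$$
$$
\p_sm'+\p_\xi\big(bVm'+m(bV'+b'V)\big)=G_2 .
$$
For each $a$ these are linear transport equations, and $bV-U\in\cE_{1/2}$. Each has a unique solution in $\cE_\gamma$.

It remains to check that $\Gamma'$ and $V'$ are the variations induced by $m'$. We have $\p_aV=\varpi m$, and $V=\mp1$ at $a=0,1$. The three functions
$$
\p_aV'-\varpi m',\qquad(V'+\Gamma'/2)|_{a=0},\qquad(V'-\Gamma'/2)|_{a=1}
$$
therefore solve $\p_sg+\p_\xi(bVg)=0$. They decay as $s\to-\infty$, so they vanish.
\end{proof}

Let $\cT$ be the class of families $g(s,x,\xi,a)$ such that, for some $\gamma>0$,
\begin{equation}\label{defT}
|\p_\xi^i\p_{s,x,a}^\beta g|\le C_{i,\beta}\,R^{C_\beta}e^{\gamma s}\qquad\hbox{for all } i,\beta .
\end{equation}
The point is that the power of $R$ does not depend on $i$. Our expansions in $\delta$ lose $\xi$ derivatives at each order, and this loss must not cost powers of $R$.

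\begin{proposition}\label{thin}
There is $W$ such that $W-W^0=O(\delta)$ in $\cE_{1/2}$, $W-W^\flat\in\cT$, and $\p_sW-\cF_\delta(W)$ is negligible. Moreover $W=W^\flat$ where $\chi(x)=0$.
\end{proposition}

\begin{proof}
Insert $\sum\delta^jW^j$ in the equation and expand by Taylor's formula. At order $j\ge1$ we get $(\p_s-D\cF_0(W^0))W^j=G^j$, where $G^j$ depends on the previous terms. Since $\cF_\delta(W^\flat)=0$, the source $G^j$ lies in $\cE_{1/2}$ and vanishes where $\chi=0$. Lemma \ref{leminv} gives $W^j$, with bounds independent of $R$.

The variable $x$ enters only through $\chi$ and $\varpi$. The variable $a$ enters only through integrals with endpoint $a$, among them $U(a)$. Hence $\p_{x,a}^\beta W^j$ is a finite sum of multilinear expressions in at most $|\beta|$ factors, each of which is $\varpi$ or a derivative of $\chi$ or $\varpi$ of order at most $|\beta|$. The multilinear maps are bounded independently of $R$. Derivatives in $s$ are given by the equations.

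Thus $W^0-W^\flat$ and all the $W^j$, $j\ge1$, satisfy \eqref{defT} with the same exponents $C_\beta$. We may therefore sum the series by Borel's method, that is, keep the $j$th term only when $\delta\le\delta_j$, where $\delta_j\to0$ fast enough.
\end{proof}

We fix this $W$ and put $\Omega_0=\Omega[W]$. By \eqref{kin} and \eqref{kin2}, $\Omega_0$ solves \eqref{Euler} up to a negligible error.

\subsection{Tangential regularity}

Extend $\Phi$ to $a\in\RR$ by setting $\p_ah=1$ outside $[0,1]$. The map $(\xi,\delta a)\mapsto\Phi$ is bi-Lipschitz, and all $\xi$ derivatives of its Jacobian matrix are bounded, uniformly in $R$. Let $\cC$ be the class of smooth families $g(s,x,\theta,z)$ such that, for all $i$ and $\beta$,
\begin{equation}\label{defC}
\big|\p_\xi^i\big((\p^\beta_{s,x,\theta,z}\,g)\circ\Phi\big)\big|\le C_{i,\beta}\,R^{C_\beta}\big(\langle s\rangle\langle z\rangle\big)^{C_{i,\beta}} .
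\end{equation}
This is an algebra, and it is stable under differentiation. It contains the polynomials in $(s,z)$ whose coefficients are tame functions of $x$.

Let $\cC_0\subset\cC$ consist of the functions supported in the layer $\Phi(\{1/4\le a\le3/4\})$. By the chain rule, a function with this support belongs to $\cC_0$ if and only if $g\circ\Phi$ satisfies \eqref{defT} with powers of $\langle s\rangle$ in place of $e^{\gamma s}$. In particular $\Omega_0\in\cC_0$.

The layer lies in a fixed strip $|z|<z_*$. We extend $\Delta^{-1}$ to functions of polynomial growth by defining it on the mean as $\frac12(\int_{-z_*}^z+\int_{z_*}^z)(z-z')g(z')\,dz'$. For functions supported in the strip, this agrees with the previous definition.

\begin{lemma}\label{elliptic}
The operator $\Delta^{-1}$ maps $\cC$ to $\cC$.
\end{lemma}

\begin{proof}
Let $\Psi=\Delta^{-1}g$. The kernel on the nonzero modes is integrable and decays exponentially, so \eqref{defC} holds for $\Psi$ when $i=0$. Put $\tilde\Psi=(\p^\beta\Psi)\circ\Phi$ and $\tilde g=(\p^\beta g)\circ\Phi$. In the variables $(\xi,\delta a)$ we have $\operatorname{div}(\mathsf A\nabla\tilde\Psi)=\mathsf J\tilde g$. Here $\mathsf A$ is uniformly elliptic, and all $\xi$ derivatives of $\mathsf A$ and $\mathsf J$ are bounded.

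Differentiate in $\xi$ and apply Caccioppoli's inequality inductively. The $H^1$ norm of $\p_\xi^i\tilde\Psi$ on a strip of unit width is bounded by
$$
C_i\Big(\|\tilde\Psi\|_{L^2}+\sum_{i'\le i}\|\p_\xi^{i'}\tilde g\|_{L^2}\Big),
$$
with norms taken on the doubled strip. The supremum of a function is controlled by its $H^1$ norm and that of its $\xi$ derivative, so \eqref{defC} follows.
\end{proof}

We write $g\simeq g'$ if $|g-g'|\le R^C\langle z\rangle^Ce^{\gamma s}$ for some $C$ and some $\gamma>0$. Among functions which satisfy \eqref{defC} for $i=0$, this relation is preserved by products, by $\Delta^{-1}$ and, through interpolation, by derivatives. Interpolation also shows that $g\circ\Phi\in\cT$ whenever $g\in\cC$ and $g\simeq0$.

\subsection{The linearized Euler equations}

Let $\cL\Omega=\p_s\Omega+\mathsf K\Omega_0\cdot\nabla\Omega+\mathsf K\Omega\cdot\nabla\Omega_0$.

\begin{proposition}\label{linear}
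Let $G\in\cC_0$ with $G\simeq0$. There is $\Omega'\in\cC_0$ such that $\Omega'\simeq0$ and $\cL\Omega'=G+\negl$. It vanishes for those $x$ at which $G$ vanishes identically.
\end{proposition}

\begin{proof}
First solve $(\p_s+v\p_\xi)(\Omega^{(1)}\circ\Phi)=G\circ\Phi$ from $s=-\infty$. The function $v-U$ is bounded in $\cE_{1/2}$ and belongs to $\cT$, so $\Omega^{(1)}\circ\Phi\in\cT$. Put $u^{(1)}=\mathsf K\Omega^{(1)}$. By \eqref{kin},
$$
\cL\Omega^{(1)}=G+u^{(1)}\cdot\nabla\Omega_0+\negl ,
$$
and by Lemma \ref{elliptic}, $u^{(1)}\circ\Phi\in\cT$.

We remove the extra term by displacing the level curves. Consider the expression $E$ of \eqref{defE} for the unknown $W+\rho W'$ and the velocity $\mathsf K\Omega[W+\rho W']+\rho u^{(1)}$. Its derivative at $\rho=0$ is $(\p_s-D\cF_\delta(W))W'-G'$, where
$$
G'=\Big(u^{(1)}(0),\ -\p_\xi\frac{m\Re(u^{(1)}(a)-u^{(1)}(0))}{\Re Z_\xi}\Big)\in\cT .
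$$
The difference $D\cF_\delta(W)-D\cF_0(W^0)$ is $\delta$ times an operator which is continuous on $\cE_\gamma$, uniformly in $R$. Lemma \ref{leminv} thus gives a formal Neumann series for $W'$. As in Proposition \ref{thin}, its $j$th term is $\delta^j$ times a function which satisfies \eqref{defT} with exponents independent of $j$. Borel summation gives $W'\in\cT$ for which the derivative of $E$ is negligible.

Let $\Omega^{(2)}$ and $\Phi'$ be the derivatives at $\rho=0$ of $\Omega[W+\rho W']$ and of the corresponding map $\Phi$. Then $\Omega^{(2)}=-(\Phi'\circ\Phi^{-1})\cdot\nabla\Omega_0$, so $\Omega^{(2)}\in\cC_0$ and $\Omega^{(2)}\simeq0$. Differentiating \eqref{kin} and \eqref{kin2} in $\rho$ gives $\cL\Omega^{(2)}+u^{(1)}\cdot\nabla\Omega_0=\negl$. We take $\Omega'=\Omega^{(1)}+\Omega^{(2)}$. Every step is linear and acts at fixed $x$, which proves the last assertion.
\end{proof}

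\section{Construction of the instability}\label{sec-inst}

In this section we prove Proposition \ref{main}.

\subsection{Two scale equations}

Let $z=Y/\lambda$, $z_0=H/\lambda$, $\psi=\lambda\Psi(s,x,\theta,z)$ and $D=\p_\theta+\eps\lambda\p_x$. Then $N(\psi)=\eps^{-1}\lambda^{-2}\cN(\Psi)$, where
\begin{equation}\label{twoscale}
\cN(\Psi)=\p_s\Omega+\Psi_zD\Omega-D\Psi\,\Omega_z-\frac\eps\lambda(D^2+\p_z^2)\Omega,\qquad\Omega=(D^2+\p_z^2)\Psi .
\end{equation}
The detached layer gives a formal solution $\sum\eps^j(\Psi^b_j,\Omega^b_j)$ which does not depend on $\theta$. By (D1) and the relation $\p_z^2\Psi^b_j=\Omega^b_j-\lambda^2\p_x^2\Psi^b_{j-2}$, each $\Psi_j^b$ is a polynomial in $z$ on either side of the layer. It is also a polynomial in $s$. We use this to extend the formal solution to all $z\in\RR$ and all $s\le0$.

Set
$$
\varpi(x,a)=\frac{\delta\lambda}{\mu}\,w_0(x,H+\delta\lambda a),\qquad c(x)=\p_Y\psi_0(x,H)+\mu .
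$$
We apply Proposition \ref{sheet} with $M/\mu_0+3$ in place of $M$. By (D1) and (D2), conditions \eqref{profile} hold for large $R$.

We now transport all the objects of Section \ref{sec-thin} by the change of variables $(s,\theta,z)\mapsto(\mu s,\theta-cs,z-z_0)$, multiply vorticities by $\mu$, and keep the same names. This is a symmetry of the Euler equations which adds $(c,0)$ to the velocity. It respects the classes $\cC$ and $\cC_0$ and the relation $\simeq$, with the weight $\langle z-z_0\rangle$. Indeed, $\mu_0\le\mu\le C$, and an $x$ derivative only produces other derivatives multiplied by tame functions and powers of $s$. We have $\Omega_0\simeq\Omega_0^b$.

\subsection{Iterative construction}

Let $\mathsf P=2\lambda\p_\theta\p_x+\eps\lambda^2\p_x^2$. The series
$$
\cI=\sum_{n\ge0}(-\eps\Delta^{-1}\mathsf P)^n\Delta^{-1}
$$
is a formal right inverse of $D^2+\p_z^2=\Delta+\eps\mathsf P$. Its coefficients are local in $x$, and they preserve $\cC$ by Lemma \ref{elliptic}. The series
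$$
\Psi^e=\sum\eps^j\Psi_j^b-\cI\sum\eps^j\Omega_j^b
$$
is independent of $\theta$ and is annihilated by $\p_z^2+\eps^2\lambda^2\p_x^2$. Its coefficients are therefore polynomials in $(s,z)$, and belong to $\cC$. The first one satisfies $\p_z\Psi_0^e=c$.

We look for a solution of the form
$$
\sum\eps^j\Psi_j=\Psi^e+\cI\sum\eps^j\Omega_j,\qquad\Omega_j\in\cC_0,\qquad\Omega_j\simeq\Omega_j^b ,
$$
with $\Omega_j=\Omega_j^b$ for $x\notin\operatorname{supp}\chi$. The coefficient of $\eps^0$ in \eqref{twoscale} is negligible by the choice of $\Omega_0$. For $j\ge1$, the coefficient of $\eps^j$ is $\cL\Omega_j-G_j$, where $G_j$ depends only on $\Omega_0,\dots,\Omega_{j-1}$. Each term of $G_j$ has a derivative of one of these functions as a factor, so $G_j\in\cC_0$.

Define $\tilde\Omega_j\in\cC_0$ by $\tilde\Omega_j\circ\Phi=\Omega_j^b(s,x,z_0+\delta a)$. Then $\tilde\Omega_j\simeq\Omega_j^b$. If we replace $\Omega_0,\dots,\Omega_{j-1},\tilde\Omega_j$ by $\Omega_0^b,\dots,\Omega_j^b$ in the expression $G_j-\cL\tilde\Omega_j$, we get $0$, because the detached layer is a formal solution. Hence $G_j-\cL\tilde\Omega_j\simeq0$, and this function vanishes for $x\notin\operatorname{supp}\chi$. Proposition \ref{linear}, applied to it, gives $\Omega'$. We set $\Omega_j=\tilde\Omega_j+\Omega'$, which completes the induction.

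\subsection{Localization}

We restrict to $-S\le s\le0$ and $|z-z_0|\le1/\delta$, where all these functions are tame. Let
$$
\Pi=\sum_{j\le K}\eps^j(\Psi_j-\Psi_j^b),\qquad\Psi^b=\psi^b/\lambda .
$$
Then $\Pi=0$ for $x\notin\operatorname{supp}\chi$, and
\begin{equation}\label{inner}
\cN(\Psi^b+\Pi)-\cN(\Psi^b)=\cO(\eps^{K+1})+\negl .
\end{equation}
Since $\Psi_j\simeq\Psi_j^b$ and $S=(\log R)^2$, the function $\Pi$ is negligible for $s\le-S+1$.

Consider now the outer region $|z-z_0|\ge1/(8\delta)$. The nonzero Fourier modes of $\Pi$ come from repeated convolutions with exponentially decaying kernels. Their sum is $O(R^Ce^{-|z-z_0|/2})$, and is thus negligible in this region. There, the mean of $\Psi_0-\Psi_0^b$ is determined by the two moments
$$
\iint(\Omega_0-\Omega_0^b)\,d\theta\,dz,\qquad\iint z\,(\Omega_0-\Omega_0^b)\,d\theta\,dz .
$$
These are negligible at $s=-S$. The Euler equations conserve both $\iint\Omega$ and $\iint z\Omega$, the latter because $\iint\Omega\,\p_\theta\Delta^{-1}\Omega=0$. The moments therefore remain negligible. Hence
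\begin{equation}\label{outer}
\Pi=\eps\,\Pi'(s,x,z)+\negl\qquad\hbox{for }|z-z_0|\ge1/(8\delta),
\end{equation}
where $\Pi'$ is tame and independent of $\theta$.

Suppose that nothing depends on $x$, and take $\chi=1$. Then $\cI=\Delta^{-1}$. The sums $\sum_{j\le K}\eps^j\Omega_j$ and $\sum_{j\le K}\eps^j\Omega^b_j$ solve the Navier--Stokes vorticity equation on the cylinder up to $\cO(\eps^{K+1})+\negl$. This equation conserves the same two moments, so in this case \eqref{outer} holds with $\Pi'=\cO(\eps^K)$.

Let $\chi_1$ be a cutoff equal to $0$ near $0$ and to $1$ on $[1,\infty)$. Let $\chi_2$ be a cutoff equal to $1$ on $[-1/2,1/2]$ and supported in $(-1,1)$. We define
$$
\varphi=\lambda\,\chi_1(s+S)\,\chi_2(\delta(z-z_0))\,\Pi .
$$
Split $\cN(\Psi^b+\varphi/\lambda)-\cN(\Psi^b)$ by means of $\chi_2(4\delta(z-z_0))$ and its complement. The first part is $\cO(\eps^{K+1})+\negl$, by \eqref{inner} and the smallness of $\Pi$ for $s\le -S+1$. By \eqref{outer}, the second part is the sum of a negligible term and of a term $\cO(\eps)$ which is independent of $\theta$. This last term is $\cO(\eps^{K+1})$ when nothing depends on $x$. Division by $\eps\lambda^2$ gives \eqref{resid}.

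Finally, the vertical velocity is $-D(\Psi^b+\varphi/\lambda)$. In the layer and at $s=0$, it equals $-\p_\theta\Psi_0+\cO(\eps)$. Take $x_0$ with $\chi(x_0)=1$, and the point $(\theta,z)$ of labels $\xi=a=0$. By \eqref{plemelj} and Proposition \ref{sheet}(b), at this point
$$
-\p_\theta\Psi_0\ge\mu\big(M/\mu_0+3-4/3-O(\delta)\big)\ge M .
$$
The phase $x/(\eps\lambda)$ takes the required value modulo $2\pi$ at some $x$ with $|x-x_0|\le2\pi\eps\lambda$. Since $\Psi_0$ is tame, \eqref{large} follows. This proves Proposition \ref{main}. \qed

\section{Separation}\label{sec-sep}

Van Dommelen and Shen \cite{VS} observed that unsteady separation is best described in Lagrangian coordinates. Fluid particles are compressed along the wall and, by conservation of area, they lift the fluid above them. We refer to \cite{EE,KVW} for blow up in the Prandtl equation, to \cite{CGM} for the inviscid equation, and to \cite{CB} for a recent study of detachment in Navier--Stokes flows. Here we compress an irrotational zone which lies between two shear layers.

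\subsection{A separating Prandtl flow}

Let $(\xi,\eta)\in\TT\times\RR_+$ be Lagrangian labels. We choose the following functions.
\begin{itemize}
\item $P(\xi)$ is smooth and periodic, $|P|\le1/2$, $P'\ge-1$, and $P=-\xi$ for $|\xi|\le1/4$.
\item $A(\eta)$ is smooth and nondecreasing, equal to $0$ for $\eta\le1/2$ and to $1$ for $\eta\ge1$.
\item $B(\eta)$ is nondecreasing, equal to $(\eta-2)_+^q$ for $\eta\le5/2$ and to $1$ for $\eta\ge3$, and smooth for $\eta>2$. The large integer $q$ is fixed below.
\end{itemize}
The function $B_R(\eta)=B(\eta)A(R(\eta-2))$ is nondecreasing and tame, and it converges to $B$ in $C^{q-1}$. Put
$$
u_0=(1-B_R)AP+B_R,\qquad\tau=T-t .
$$
We prescribe the horizontal position of the particles as
$$
X(t,\xi,\eta)=\xi+(1-\tau)u_0+\sum_{j=2}^{n+1}\tau^jX_j(\xi,\eta).
$$
As long as $X_\xi>0$, let $\Xi(t,x,\eta)$ be the inverse of $X$ in $\xi$, and define the height by $Y=\int_0^\eta\Xi_x(t,x,\eta')\,d\eta'$. The map $(\xi,\eta)\mapsto(x,Y)$ is then an area preserving diffeomorphism which preserves the wall, and $\p_Y=X_\xi\p_\eta-X_\eta\p_\xi$. Its velocity field $(u^P,v^P)$, where $u^P=X_t$, solves \eqref{Prandtl} with
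$$
F=X_{\tau\tau}+(X_\xi\p_\eta-X_\eta\p_\xi)^2X_\tau .
$$
This is a polynomial in $\tau$. The coefficient of $\tau^{j-2}$ is $j(j-1)X_j$ plus an expression in the previous terms. We choose the $X_j$ successively so that $F$ is divisible by $\tau^n$. The functions $X_j$ and $F$ involve at most $2n+2$ derivatives of $u_0$. They vanish outside $\eta\in[1/2,1]\cup[2,3]$, since $u_0$ is locally independent of $\eta$ elsewhere.

For $q=2n+k+10$ and small $T$ we have, uniformly in $R$,
\begin{equation}\label{jac}
X_\xi\ge1-(1-\tau)(1-B_R)-C\tau^2\ge\tfrac12(\tau+B_R(\eta)),\qquad|u^P|\le2 .
\end{equation}
The flow is thus defined for $0\le t<T$. The functions $w^P=\p_Yu^P$ and $F$ are supported in $1/2\le Y\le C/\tau$. By \eqref{jac}, the derivatives of order at most $k$ of the labels with respect to $(x,Y)$ are bounded by a power of $1/\tau$ which depends only on $k$. Hence
$$
\|F(t)\|_k\le C_{k,n}\,\tau^{n-C_k}.
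$$
We fix $n\ge C_k$, then $q$, and then $T$ so small that
\begin{equation}\label{Fsmall}
\int_0^T\|F\|_k\,dt\le\sigma/2 .
\end{equation}
Let $U$ be the value of $u^P$ at $t=0$ when $B_R$ is replaced by $B$. Then $u^P(0)\to U$ in $C^{k+1}$ as $R\to\infty$. Note that $T$ and $U$ depend only on $k$ and $\sigma$.

We stop at $t_*=T-1/R$. Up to this time, $u^P$ is tame. Let $I=(-1/(4R),1/(4R))$. For $x\in I$, let $H_0(x)$ be the height of the curve $\eta=2$ at time $t_*$.

For $1\le\eta\le2$ and $|\xi|\le1/4$ we have $X=\xi/R$. Therefore $w^P(t_*)$ vanishes for $H_0-R\le Y\le H_0$, and $u^P=-Rx\in[-1/4,1/4]$ there. The fluid with $2\le\eta\le3$ lies just above. By \eqref{jac}, its thickness is at most
\begin{equation}\label{thick}
\int_2^3\frac{2\,d\eta}{R^{-1}+B_R(\eta)}\le CR^{1-1/q}.
\end{equation}
Above it, $u^P=1$. Inside it,
\begin{equation}\label{sign}
w^P=X_\xi X_{t\eta}-X_\eta X_{t\xi}=\p_\eta u_0+O(R^{-1})=B_R'(1-P)+O(R^{-1})\ge-C/R .
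\end{equation}
We set
$$
\delta=R^{-1/(4q)},\qquad\lambda=R^{1-1/(2q)},\qquad H=H_0-\delta\lambda/4,\qquad\chi(x)=\chi_2(4Rx).
$$
Then $R^{1-1/q}\ll\delta\lambda$ and $\lambda/\delta\ll R$. By \eqref{thick} and \eqref{sign}, the function $w_0=w^P(t_*)$ satisfies (D1) and (D2), with $\mu_0=3/8$.

\subsection{The Navier--Stokes background}

For tame $w$ supported in $1/2\le Y\le CR$, let
$$
\cG_\eps w=Y-\frac12\int_0^\infty\int_{|Y-Y'|}^{Y+Y'}e^{-\eps\rho|\p_x|}\,w(\cdot,Y')\,d\rho\,dY' .
$$
This is the solution of $\Delta_\eps\psi=w$ which vanishes on the wall and whose velocity tends to $(1,0)$ at infinity. By Taylor's formula for the exponential, it has on $Y\le CR$ an expansion in powers of $\eps$, with tame coefficients and tame remainders. To enforce the no-slip condition, we put
$$
\tilde\cG_\eps w=\cG_\eps w-Y\chi_2(4Y)\,(\p_Y\cG_\eps w)|_{Y=0}.
$$

For $0\le t\le t_*$ we take $\psi^b=\tilde\cG_\eps w^P$. Since $\p_Y\cG_0w^P=u^P$ vanishes on the wall, we have $\psi^b=\cG_0w^P+\cO(\eps)$ on $Y\le CR$. Differentiating \eqref{Prandtl} in $Y$ then gives
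\begin{equation}\label{stage1}
N(\psi^b)=\p_YF+\cO(\eps).
\end{equation}

After $t_*$ we use the fast time $s$. We solve
$$
\p_sw=-\eps\lambda\big(\psi_Yw_x-\psi_xw_Y-\Delta_\eps w\big),\qquad\psi=\cG_\eps w,\qquad w|_{s=-S}=w^P(t_*),
$$
in formal power series of $\eps$. Each coefficient $w_j$ is obtained from the previous ones by an integration in $s$. It is tame, polynomial in $s$ of degree at most $j$, and supported in the support of $w^P(t_*)$. The corresponding series $\sum\eps^j\psi_j$ is therefore a detached layer.

We fix $K=3k+1$ and take $\psi^b=\tilde\cG_\eps\sum_{j\le K}\eps^jw_j$. This function is continuous at $t_*$, and in $\Sigma$ it has the expansion required by Proposition \ref{main}. Since $\p_s\psi^b=\cO(\eps)$, the residual $N(\psi^b)$ is a tame function of $(s,x,Y)$. In both stages the flow is irrotational for $Y\ge CR$, with constant mean velocity, so it solves the unforced equations there.

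\subsection{End of proof}

Fix $M$, and let $\varphi$ be given by Proposition \ref{main}, extended by $0$ for $t\le t_*$. Let $u^\nu$ be the velocity with stream function $\psi^b+\varphi$, and let $T^\nu=t_*+\eps\lambda S$. We now choose $R$ by $\eps=R^{-p}$, where $p$ is large compared with the finitely many exponents $C$ below. None of these exponents depends on $p$.

The force is given by \eqref{force}. Let $g^\nu$ be the contribution of $r'$, and let $F^\nu$ be the rest. Each derivative in $(x,y)$ costs at most a factor $1/\eps$, so
\begin{equation}\label{gsmall}
\|g^\nu\|_{L^\infty H^k}\le\eps^{K-k}R^C+\eps^{-k-1}O(R^{-\infty})\le\eps^{2k}=\nu^k .
\end{equation}
The second stage lasts for a time $\eps\lambda S$, and $N(\psi^b)+r$ is tame during this stage. With \eqref{Fsmall} and \eqref{stage1}, this gives
$$
\int_0^{T^\nu}\|F^\nu\|_k\,dt\le\frac\sigma2+\eps R^C+\eps\lambda SR^C\le\sigma .
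$$
This proves (ii). Assertion (i) follows from $\psi^b=\cG_0w^P+\cO(\eps)$ and the convergence of $u^P(0)$, together with the maximum principle for the harmonic velocity above the layer.

The vorticity $\omega^\nu$ is bounded by $R^C/\eps$ and supported in $y\le C\eps R$. Hardy's inequality gives
$$
\|u^\nu-(1,0)\|_{L^2}\le2\|y\omega^\nu\|_{L^2}\le\eps^{1/2}R^C\to0 .
$$
Finally, \eqref{large} gives $\|u^\nu(T^\nu)\|_{L^\infty}\ge M-1$ for all small $\nu$. As $T$ and $U$ do not depend on $M$, we may let $M=M(\nu)$ tend to infinity sufficiently slowly. This proves Theorem \ref{thm1}. \qed

\section{Shear layers}\label{sec-shear}

We now prove Theorem \ref{thm2}. With $A$ as in Section \ref{sec-sep}, let
$$
U(Y)=\sum_{l\ge1}2^{-l}A(Y-R_l),\qquad R_1\ge1,\quad R_{l+1}\ge2R_l,
$$
where the $R_l$ are perfect squares to be chosen. Let $U(t,Y)$ solve $\p_tU=\p_Y^2U$ with this datum and with $U(t,0)=0$. All its derivatives are bounded, independently of the choice of the $R_l$. The stream function $\psi^b=\int_0^YU(t,Y')\,dY'$ satisfies $N(\psi^b)=0$.

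Fix $l$, and take
$$
R=R_l,\quad\lambda=R^{1/2},\quad\delta=R^{-1/4},\quad H=R-\delta\lambda/4,\quad I=\TT,\quad\chi=1,\quad t_*=0 .
$$
For large $R$, the strip $\Sigma$ meets only the $l$th step. Since $t=\eps\lambda(s+S)$, the Taylor series of $\psi^b$ at $t=0$ is a series in $\eps$. It is a detached layer with $\mu_0=2^{-l-1}$, and its remainder at order $K$ is $\cO(\eps^{K+1})$. All the bounds are independent of the other heights $R_j$.

We apply Proposition \ref{main} with $M=l+1$ and $K=3l+1$. Nothing depends on $x$, so $r=0$. Take $\eps=R^{-p}$, where $p\ge l$ is a large integer, and set $\nu_l=\eps^2$. Then $1/(\eps\lambda)$ is an integer. The velocity with stream function $\psi^b+\varphi$ has the required initial value.

If $R_l$ is large enough, the force is bounded by $\nu_l^{\,l}$ in $L^\infty H^l$, as in \eqref{gsmall}. By \eqref{large}, the supremum of the velocity is at least $l$ at the time $T_l=\eps\lambda S\le\nu_l^{1/2-1/l}$. Choosing $R_1,R_2,\dots$ successively ends the proof. \qed

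\begin{thebibliography}{99}

\bibitem{BP} D. Benedetto and M. Pulvirenti. From vortex layers to vortex sheets. \emph{SIAM J. Appl. Math.} 52 (1992).

\bibitem{BG} D. Bian and E. Grenier. Instability of shear layers and Prandtl's boundary layers. arXiv:2401.15679.

\bibitem{CLS} R. E. Caflisch, M. C. Lombardo and M. Sammartino. Vortex layers of small thickness. \emph{Comm. Pure Appl. Math.} 73 (2020).

\bibitem{CO} R. E. Caflisch and O. F. Orellana. Singular solutions and ill-posedness for the evolution of vortex sheets. \emph{SIAM J. Math. Anal.} 20 (1989).

\bibitem{CB} C. S. Campolina and J. Bec. Boundary-layer detachment and infinite-Reynolds limit of two-dimensional wall-bounded flows. arXiv:2611.15239.

\bibitem{CGM} C. Collot, T.-E. Ghoul and N. Masmoudi. Singularities and unsteady separation for the inviscid two-dimensional Prandtl system. \emph{Arch. Ration. Mech. Anal.} 240 (2021).

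\bibitem{CEIV} P. Constantin, T. Elgindi, M. Ignatova and V. Vicol. Remarks on the inviscid limit for the Navier--Stokes equations for uniformly bounded velocity fields. \emph{SIAM J. Math. Anal.} 49 (2017).

\bibitem{DR} J. Duchon and R. Robert. Global vortex sheet solutions of Euler equations in the plane. \emph{J. Differential Equations} 73 (1988).

\bibitem{EE} W. E and B. Engquist. Blowup of solutions of the unsteady Prandtl's equation. \emph{Comm. Pure Appl. Math.} 50 (1997).

\bibitem{EM} T. Elgindi and N. Masmoudi. $L^\infty$ ill-posedness for a class of equations arising in hydrodynamics. \emph{Arch. Ration. Mech. Anal.} 235 (2020).

\bibitem{GD} D. G\'erard-Varet and E. Dormy. On the ill-posedness of the Prandtl equation. \emph{J. Amer. Math. Soc.} 23 (2010).

\bibitem{GMM} D. G\'erard-Varet, Y. Maekawa and N. Masmoudi. Gevrey stability of Prandtl expansions for 2-dimensional Navier--Stokes flows. \emph{Duke Math. J.} 167 (2018).

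\bibitem{G} E. Grenier. On the nonlinear instability of Euler and Prandtl equations. \emph{Comm. Pure Appl. Math.} 53 (2000).

\bibitem{GN} E. Grenier and T. T. Nguyen. $L^\infty$ instability of Prandtl layers. \emph{Ann. PDE} 5 (2019); arXiv:1803.11024.

\bibitem{K} T. Kato. Remarks on zero viscosity limit for nonstationary Navier--Stokes flows with boundary. In \emph{Seminar on nonlinear partial differential equations}, Springer, 1984.

\bibitem{KVW} I. Kukavica, V. Vicol and F. Wang. The van Dommelen and Shen singularity in the Prandtl equations. \emph{Adv. Math.} 307 (2017).

\bibitem{Mae} Y. Maekawa. On the inviscid limit problem of the vorticity equations for viscous incompressible flows in the half-plane. \emph{Comm. Pure Appl. Math.} 67 (2014).

\bibitem{Mo} D. W. Moore. The equation of motion of a vortex layer of small thickness. \emph{Stud. Appl. Math.} 58 (1978).

\bibitem{SC} M. Sammartino and R. E. Caflisch. Zero viscosity limit for analytic solutions of the Navier--Stokes equation on a half-space, I and II. \emph{Comm. Math. Phys.} 192 (1998).

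\bibitem{VS} L. L. van Dommelen and S. F. Shen. The spontaneous generation of the singularity in a separating laminar boundary layer. \emph{J. Comput. Phys.} 38 (1980).

\end{thebibliography}

\end{document}
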